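\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{{\rm I}}
\newcommand{\h}{{\rm h}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\ep}{\epsilon}
\newcommand{\cE}{{\cal E}}
\newcommand{\cG}{{\cal G}}
\newcommand{\RBAF}{R_{\text{BAF}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Energy-Per-Bit and Capacity of Gaussian Parallel Relay Networks Beyond the Cut-Set Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
New converses and coding schemes are given for the symmetric Gaussian parallel relay network with power gains $g$ on the first hop and $h$ on the second. For two relays, the minimum energy-per-bit is determined within a factor of $1.34$, improving the factor $1.87$ of Parvaresh and Etkin. It is determined exactly for $h/g\le 19/34$, a range that includes channels where the cut-set bound is not tight, and to second order, with the exact constant, as $h/g\to\infty$. For $N$ relays, bursty amplify-and-forward is shown to achieve capacity within a factor $1+o(1)$ at every SNR, whenever $N\to\infty$ and $N^2h/g\to\infty$. The exact minimum energy-per-bit for two relays and intermediate gains remains open.
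\end{abstract}

\section{Introduction}

In the parallel relay network of Schein and Gallager \cite{SG,Schein}, a source reaches $N$ relays over a broadcast channel, and the relays reach a destination over a multiple access channel. The case $N=2$ is the diamond network. We consider the symmetric Gaussian model, with power gain $g$ on each first-hop link and $h$ on each second-hop link. Its capacity is unknown. So is its minimum energy-per-bit $\cE_b$, which describes the network at low signal to noise ratio (SNR).

With decode-and-forward (DF) the relays beamform, but the destination gains nothing from their having separate observations. Bursty amplify-and-forward (BAF) combines the observations, but spends energy on noise. Parvaresh and Etkin \cite{PE} let the positions of the bursts carry a message that the relays decode, in a scheme called superposition-partially-decode-and-forward (SPDF). Comparing it with the cut-set bound, they located $\cE_b$ for two relays within a factor of $1.87$. We know of no later improvement of this factor.

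We improve both the scheme and the converse. Put $\ep=g/h$, and let $N_0$ be the noise variance. For two relays we prove the following.
\begin{itemize}
\item For all gains, $\cE_b$ lies between explicit bounds whose ratio is at most $1.34$ (Corollary~\ref{cor:factor}).
\item DF is exactly optimal for $h/g\le19/34$ (Theorem~\ref{thm:df}). The cut-set bound shows this only for $h/g\le1/2$.
\item As $\ep\to0$, $g\cE_b/(N_0\ln2)=1+(\sqrt3+o(1))\sqrt{\ep\ln(1/\ep)}$ (Theorem~\ref{thm:asym}).
\end{itemize}
For many relays we prove that BAF is asymptotically optimal at every SNR, provided that $N^2h/g\to\infty$ (Theorem~\ref{thm:N}). This also gives the exact asymptotics of $\cE_b$ as $N\to\infty$.

Section~\ref{sec:model} fixes the model, and Section~\ref{sec:ach} gives the schemes. Section~\ref{sec:ineq} states three information inequalities. They are applied to two relays in Section~\ref{sec:two} and to $N$ relays in Section~\ref{sec:N}. Section~\ref{sec:concl} lists what is left open. All proofs are in the appendices.

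\subsection{Related work}

Niesen and Diggavi \cite{ND} showed that BAF is within $1.8$ bits and within a factor of $14$ of capacity for every $N$. Gastpar and Vetterli \cite{GV} found regimes in which amplify-and-forward meets the cut-set bound as $N\to\infty$. Other relaying schemes for this network appear in \cite{KKEZ,RGK}. Compress-and-forward for parallel relays is studied in \cite{Schein,SSSK}, and is combined with DF in \cite{KPS}. Its bursty form was used for the three-node relay channel in \cite{EMZ,ZJC}. Our first scheme joins it to the position coding of \cite{PE}.

Wu and \"Ozg\"ur \cite{WO} showed that the cut-set bound is loose for Gaussian relay channels. Stronger bounds are due to Wu, Barnes and \"Ozg\"ur \cite{WBO}, Liu and \"Ozg\"ur \cite{LO}, and El Gamal, Gohari and Nair \cite{EGN}. They were carried over to diamond networks whose second hop consists of bit pipes in \cite{WOPS,GLL}. Lemma~\ref{lem:rhc} below is a dimension-free form of these bounds, proved by the method of \cite{LO}, and Theorem~\ref{thm:lower} is its application to our network. Theorems~\ref{thm:df}--\ref{thm:N} need further arguments. These use independent samples from a posterior, a standard device in Bayesian inference, as well as the inverse logarithmic Sobolev inequality \cite{AKSW} and Eldan's stochastic localization \cite{Eldan}.

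\subsection{Notation}

Information is measured in nats. We write $\h$, $H$ and $\I$ for differential entropy, entropy and mutual information, $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$ for the Hilbert--Schmidt norm. We put $\Var(A|B)=\E|A-\E[A|B]|^2$. Unless defined otherwise, each decorated letter $Z$ is a new independent standard Gaussian vector in $\R^n$. An \emph{observation of $X$ at SNR $t$} is $X+Z^\circ/\sqrt t$.

Three standard facts are used throughout:
\begin{align}
\h(A+Z|B)-\h(Z)&\le\tfrac12\E|A-c(B)|^2,\label{F1}\\
\E\big|\E[Z|B]\big|^2&\le2\,\I(Z;B),\label{F2}\\
\big\|\E[AZ^T]\big\|^2&\le\Var(A).\label{F3}
\end{align}
In \eqref{F1}, $Z$ is independent of $(A,B)$ and $c$ is any function. In \eqref{F2} and \eqref{F3}, $A$ and $B$ may depend on $Z$. By \eqref{F1}, observations with total SNR $t$ carry at most $t\,\E|X|^2/2$ nats about $X$.

\section{Communication model}
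\label{sec:model}

We use the model of \cite{PE}. Each relay receives $\sqrt g$ times the source's symbol, and the destination receives $\sqrt h$ times the sum of the relays' symbols. Every receiver adds independent Gaussian noise of variance $N_0$, and the relays are strictly causal.

The energy of a code with $M\ge2$ equiprobable messages is the largest energy of a source codeword plus the supremum of the energy sent by each relay. Then $\cE_b$ is the least limiting value of energy divided by $\log_2M$ along codes with vanishing error probability. The block length $n$ is unrestricted. The capacity $C$ refers to $N_0=1$ and unit power at every node.

Absorbing the gains and $N_0$ into the signals, we write a block as
\[
Y_i=X+Z_i,\qquad X_i=f_i(Y_i),\qquad V=X_1+\dots+X_N+Z.
\]
Here $X\in\R^n$ takes finitely many values, and the $f_i$ are bounded and measurable. Our converses do not use causality. Put
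\[
S=\E|X|^2,\quad P_i=\E|X_i|^2,\quad Q=\sum_iP_i,\quad R=\I(X;V),\quad \varphi=H(X|V).
\]
The energy of the code is at least $N_0(S/g+Q/h)$. Along codes with vanishing error probability, Fano's inequality gives $R=(1-o(1))\ln M$ and $\varphi=o(R)$.

For $N=2$ the quantity
\[
E(\ep)=\frac{g\,\cE_b}{N_0\ln2}
\]
depends only on $\ep=g/h$. A lower bound on $(S+\ep Q)/R$ along such codes is a lower bound on $E(\ep)$.

\section{Achievable rates and energies}
\label{sec:ach}

\subsection{Known schemes}

For two relays, DF gives $E(\ep)\le2+\ep$ \cite{PE}. For $N$ relays, BAF with the best duty cycle achieves \cite{ND}
\begin{equation}\label{eq:baf}
\RBAF=\max_{0<\delta\le1}\frac\delta2\ln\Big(1+\frac{N^2gh}{\delta^2+\delta g+\delta Nh}\Big).
\end{equation}

\subsection{Separating the bursts from their positions}

A burst of SNR $s$ can carry
\[
d(s)=\tfrac12\big(s-\ln(1+s)\big)
\]
nats per symbol in its position. In binary SPDF the relays amplify the burst and leave it in place. Once they have decoded the position, however, they are free to forward it separately. In our first scheme they beamform the position and compress the burst. In the second they amplify the burst but move it to a new position, which carries a longer message.

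\begin{thm}\label{thm:ach}
(a) For all $s>0$ and $0<q<1$,
\begin{equation}\label{eq:ach}
E(\ep)\le\frac{s+\ep\big(d(s)+\ln(1+2qs)-2\ln(1-q)\big)}{d(s)+\frac12\ln(1+2qs)}.
\end{equation}
(b) If $\ep\le0.19$, then $E(\ep)<2+\ep$.
\end{thm}

The proof is in Appendix~\ref{app:ach}.

\section{Information inequalities}
\label{sec:ineq}

In the first two lemmas, $X$ takes finitely many values, $S=\E|X|^2$ and $Y=X+Z$. A relay produces $U=f(Y,\Omega)+Z'$, where $\Omega$ is independent randomness and $f(Y,\Omega)$ is square integrable. The quantity
\[
a=\I(Y;U|X)
\]
is the amount of noise that the relay forwards. The first lemma says that a relay must forward noise in order to add to what another observer knows.

\begin{lem}\label{lem:rhc}
If $Y^\circ$ is an observation of $X$ at SNR $t$, and $0<b<\sqrt t$, then
\[
\I(X;U|Y^\circ)\le\frac{b^2a+t(1-b)^2S/2}{t-b^2}.
\]
In particular, $\I(X;U|Y^\circ)\le a/(t-1)$ for $t>1$.
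\end{lem}

The second says that a relay which loses little information must describe $Y$ accurately in every direction in which $X$ is still uncertain.

\begin{lem}\label{lem:ib}
For every integer $K\ge1$,
\[
\tfrac12\E\ln\det\big(\Id+K\Cov(X|Y)\big)\le a+K\,\I(X;Y|U).
\]
\end{lem}

The third says that only the linear parts of the relay functions add coherently. Its constants do not depend on the dimension.

\begin{lem}\label{lem:clt}
For $i=1,\dots,m$, let $T_i$ be a centered, square integrable function of $Z_i$. Put $U=\sum_iT_i+Z$, $\tau=\sum_i\E|T_i|^2$ and $\Lambda=\sum_i\E[T_iZ_i^T]$. Then
\[
\E\Big|\E\Big[\sum_iZ_i\,\Big|\,U\Big]\Big|^2\le2\|\Lambda\|^2+28\,m^{5/6}\tau .
\]
\end{lem}

For linear $T_i$ the left side can be of order $m\tau$. The three lemmas are proved in Appendix~\ref{app:lemmas}.

\section{Minimum energy-per-bit with two relays}
\label{sec:two}

\subsection{Bounds for all gains}

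The cut-set bound of \cite{PE} can be written as
\[
E(\ep)\ge E_{\rm cut}(\ep)=\min_{0\le w\le1}\Big\{1+w+\frac{2\ep}{1+w}\Big\}.
\]
It equals $1+2\ep$ for $\ep\le1/2$, $\sqrt{8\ep}$ for $1/2\le\ep\le2$, and $2+\ep$ for $\ep\ge2$.

\begin{thm}\label{thm:lower}
We have $E(\ep)\ge\underline E(\ep)$, where
\[
\underline E(\ep)=\min_{0<w\le1}\{1+w+\ep\,p(w)\},\qquad
p(w)=\max_{0\le\beta\le1}\frac{1-w^2+\beta(1+w)^2}{w(1+\beta)^2}.
\]
The function $\underline E$ is concave, equals $2+\ep$ for $\ep\ge2$, and exceeds $E_{\rm cut}$ for $0<\ep<2$. For $\ep\le1$ it is at least $1+2\sqrt{\ep(1-\ep)}$.
\end{thm}

\begin{cor}\label{cor:factor}
For every $\ep>0$, $\underline E(\ep)\le E(\ep)\le1.34\,\underline E(\ep)$.
\end{cor}

Both are proved in Appendix~\ref{app:lower}.

\subsection{Optimality of decode-and-forward}

\begin{thm}\label{thm:df}
If $h/g\le19/34$, then $E(\ep)=2+\ep$. That is, $\cE_b=(2/g+1/h)N_0\ln2$.
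\end{thm}

For $1/2<h/g\le19/34$ this determines $\cE_b$ although the cut-set bound is not tight. The proof, in Appendix~\ref{app:df}, uses the fact that the destination could also decode a codeword which a relay confuses with the true one.

\subsection{Strong second hop}

\begin{thm}\label{thm:asym}
As $\ep\to0$,
\[
E(\ep)=1+\big(\sqrt3+o(1)\big)\sqrt{\ep\ln(1/\ep)},
\]
and the scheme of Theorem~\ref{thm:ach}(a) attains this expansion.
\end{thm}

The proof is in Appendix~\ref{app:asym}. For comparison, the cut-set bound gives a second term $2\ep$, and Theorem~\ref{thm:lower} gives about $2\sqrt\ep$. Position coding is needed to reach the constant $\sqrt3$: the same calculation with $d(s)$ deleted from \eqref{eq:ach} gives $2$.

\section{Parallel network with $N$ relays}
\label{sec:N}

Define
\[
\Psi(\sigma,u)=\frac12\ln\Big(1+\frac{\sigma u}{1+u}\Big),\qquad
\Phi(\sigma,u)=\max_{0<\delta\le1}\delta\,\Psi\Big(\frac\sigma\delta,\frac u\delta\Big).
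\]
Thus $\Phi(Ng,Nh)$ is the rate \eqref{eq:baf} without the term $\delta g$. The next bound holds for arbitrary relay functions and every block length.

\begin{prop}\label{prop:N}
For every code, every integer $1\le m\le N/2$ and every $0<\theta<1$,
\[
R\le\frac n{1-\theta}\,\Phi\Big(\frac{NS}n,\frac Qn\Big)+5mS+\Big(\frac{248N}{m^{7/6}}+\frac{16m}N\Big)\frac Q\theta .
\]
\end{prop}

Let $c_0=\max_{x>0}\ln(1+x^2)/(2x)=0.4023\ldots$, attained at $x_0=1.980\ldots$.

\begin{thm}\label{thm:N}
(a) Let $N\to\infty$, and let $g$ and $h$ depend on $N$ in any way such that $N^2h/g\to\infty$. Then $C/\RBAF\to1$.

(b) For fixed $g$ and $h$, as $N\to\infty$,
\[
\cE_b=\big(1+o(1)\big)\frac{2N_0\ln2}{c_0\sqrt{Ngh}} .
\]
\end{thm}

The proofs are in Appendices~\ref{app:prop} and \ref{app:N}.

Part (a) replaces the factor $14$ of \cite{ND} by $1+o(1)$. For fixed $h/g$, the advantage of SPDF over BAF was seen in \cite{PE} to shrink as $N$ goes from $2$ to $8$. Part (a) shows that in the limit no scheme keeps a relative advantage.

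The hypothesis on $N^2h/g$ cannot be dropped. If $g=N^2h\to0$, then DF achieves $(1-o(1))g/2$, whereas $\RBAF\le c_0g$.

\section{Conclusion}
\label{sec:concl}

For two relays, the minimum energy-per-bit is now known exactly when $h/g$ is small, to second order when $h/g$ is large, and within a factor of $1.34$ in between. We have not determined $E(\ep)$ for any fixed $0<\ep<34/19$. In particular, the smallest $\ep$ for which DF is optimal is only known to lie between $0.19$ and $34/19$. For many relays, the first-order capacity remains open when $N^2h$ is of the same order as $g$. We have not treated asymmetric networks.

\appendices

\section{Proof of Theorem~\ref{thm:ach}}
\label{app:ach}

Energies are in the normalized units of Section~\ref{sec:model}. Rates are backed off by an arbitrarily small amount, which we omit. The phases of each scheme occupy disjoint time intervals, so the relays are causal. We use two tools.

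First, orthogonal signals deliver a message at received energy $2$ per nat. If both relays know the message and each sends half the amplitude, they spend a total of $1$ per nat.

Second, consider a frame of $e^{\ell r}$ slots, each with $\ell$ samples. Suppose that one slot has received energy $\ell(1+s+o(1))$ in probability, and that the others contain only noise. The Chernoff bound gives $\Pr\{\chi^2_\ell\ge\ell(1+s')\}\le e^{-\ell d(s')}$ for $s'>0$. Hence, if $r<d(s)$, the slot of largest energy is the active one with probability tending to $1$.

In both schemes the source sends a codeword of energy exactly $\ell s$ in one slot. Exact energy can be arranged by padding with one extra sample. The choice of slot carries $\ell d(s)$ nats, and both relays decode it.

\emph{(a)} The relays compress the active slot with the test channels $\hat Y_i=Y_i+N_i$, where the $N_i$ are independent Gaussians of variance $1/q-1$ and the input is Gaussian of variance $s$. By distributed compression \cite{SSSK}, the codeword can have rate $\I(X;\hat Y_1,\hat Y_2)=\frac12\ln(1+2qs)$ if relay $i$ delivers an index of rate $r_i$, where
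\[
r_i>\I(Y_i;\hat Y_i|\hat Y_{3-i}),\qquad
r_1+r_2>\I(Y_1,Y_2;\hat Y_1,\hat Y_2)=\tfrac12\ln(1+2qs)-\ln(1-q).
\]
By symmetry, an equal split of the sum rate meets the individual constraints. The relays send their indices one after the other at energy $2$ per nat, and send the slot number together at energy $1$ per nat. This gives \eqref{eq:ach}.

\emph{(b)} Let $\kappa=5/4$ and $\sigma=4\kappa s+2\kappa$. The source sends a further $\ell(d(\sigma)-d(s))$ nats to both relays by orthogonal signals. The relays now share $\ell d(\sigma)$ nats, which select a slot in a new frame. In that slot they send $\sqrt\kappa\,Y_i$, remaining silent if $|Y_i|^2/\ell$ exceeds $1+s$ by more than a small margin.

The destination finds the slot, and then decodes a codeword of rate $\frac12\ln(1+4\kappa s/(1+2\kappa))$. Per sample, the total rate is $r=\sigma/2-\frac12\ln(1+2\kappa)$. The source and the relays spend, respectively,
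\[
s+2d(\sigma)-2d(s)=2r-\ln\frac{1+\sigma}{(1+2\kappa)(1+s)},\qquad
2\kappa(1+s)=r+\kappa+\tfrac12\ln(1+2\kappa).
\]
As $s\to\infty$, the first logarithm tends to $\ln(10/7)>0.3566$. Also $\kappa+\frac12\ln(1+2\kappa)<1.8764$. Since $0.19\times1.8764<0.3566$, a large $s$ gives $E(\ep)<2+\ep$. \hfill$\square$

\section{Proofs of Lemmas~\ref{lem:rhc}--\ref{lem:clt}}
\label{app:lemmas}

\subsection{Lemma~\ref{lem:rhc}}

Put $\rho=b/\sqrt t$ and $\mathcal T\psi(z)=\E\psi(\rho z+\sqrt{1-\rho^2}Z'')$. Borell's reverse hypercontractivity \cite{Borell} states that, for $\psi\ge0$,
\[
\E\ln\mathcal T\psi(Z)\ge\frac1{1-\rho^2}\ln\E\big[\psi(Z)^{1-\rho^2}\big].
\]
By the variational formula for relative entropy, the right side is at least
\[
\int\ln\psi\,d\pi-\frac{D(\pi\|\mathcal N(0,\Id))}{1-\rho^2}
\]
for any probability measure $\pi$.

Let $p(u|y)$ be the density of $U$ given $Y$, and let $q(u|y)=\E\,p(u|by+\sqrt{1-\rho^2}Z'')$. Fix $X=x$ and $U=u$. Take $\psi(z)=p(u|bx+z)$, and let $\pi$ be the conditional law of $Y-bx$. Then $q(u|Y^\circ)=\mathcal T\psi(Z^\circ)$, and $Z^\circ$ is independent of $(X,U)$. The average of the relative entropy over $(X,U)$ is $a+(1-b)^2S/2$. Hence
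\[
\h(U|Y^\circ)\le-\E\ln q(U|Y^\circ)\le\h(U|Y)+\frac{a+(1-b)^2S/2}{1-\rho^2}.
\]
Subtracting $\h(U|X)=\h(U|Y)+a$ proves the lemma. \hfill$\square$

\subsection{Lemma~\ref{lem:ib}}

Given $Y$, draw $\mathbf X'=(X'_1,\dots,X'_K)$ independently from the posterior of $X$, and independently of $(X,U)$. Each $(X'_j,Y,U)$ has the law of $(X,Y,U)$. Therefore
\begin{align*}
\I(\mathbf X';Y|X)&\le a+\I(\mathbf X';Y|X,U)\\
&\le a+KH(X|U)-KH(X|Y)=a+K\,\I(X;Y|U).
\end{align*}

The posterior is $P(x|y)=P(x)\exp(\langle x,y\rangle-|x|^2/2-\psi(y))$, where $\nabla^2\psi(y)=\Cov(X|Y=y)$. Given $X=x$ and $\mathbf X'$, the density of $Y$ is thus $e^{-\Upsilon}$ with
\[
\Upsilon(y)=\tfrac12|y-x|^2-\sum_j\langle X'_j,y\rangle+K\psi(y)+\text{const}.
\]
This function is smooth and convex, with bounded Hessian $\Id+K\Cov(X|Y=y)$.

The inverse logarithmic Sobolev inequality \cite[Corollary~2]{AKSW} states that a random vector $Y$ with a $C^2$ log-concave density $e^{-\Upsilon}$ satisfies
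\[
\tfrac12\E\ln\det\nabla^2\Upsilon(Y)\le\h(Z)-\h(Y),
\]
provided that both sides are finite. Apply it given $(X,\mathbf X')$ and average. The right side becomes $\h(Y|X)-\h(Y|X,\mathbf X')=\I(\mathbf X';Y|X)$. \hfill$\square$

\subsection{Lemma~\ref{lem:clt}}

Let $\zeta=\E[\sum_iZ_i|U]$ and $J=\E|\zeta|^2=\sum_i\E\langle Z_i,\zeta\rangle$. Put $B=\E[\zeta Z^T]$, so that $\|B\|^2\le J$ by \eqref{F3}.

Let $p=m^{1/3}$, and let $\Pi$ project onto the eigenspaces of $\sum_i\Cov(T_i)$ with eigenvalue greater than $p$. Its rank is at most $\tau/p$. Since $B\Pi=\E[(\sum_iZ_i)(\Pi\,\E[Z|U])^T]$, inequality \eqref{F3} gives $\|B\Pi\|^2\le m\tau/p$. The matrix $B_1=B(\Id-\Pi)$ satisfies $\sum_i\E|B_1T_i|^2\le pJ$.

Write $Z=W+W'$, with independent Gaussian terms and $\Cov(W)=\Id/p$. Put $\zeta_i=\E[\zeta|Z_i,W]$ and $\zeta_0=\E[\zeta|W]$. The vectors $\zeta_i-\zeta_0$ are orthogonal projections of $\zeta$ onto mutually orthogonal subspaces, so $\sum_i\E|\zeta_i-\zeta_0|^2\le J$.

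The function $\E[\zeta|Z]$ is centered and has linear part $BZ$. Conditioning on $W$ multiplies the squared norm of its Hermite component of degree $j$ by $p^{-j}$. Hence $\E|\zeta_0-BW|^2\le J/p^2$.

Now consider
\[
r_i=\zeta_i-B_1(T_i+W)=(\zeta_i-\zeta_0)+(\zeta_0-BW)+B\Pi W-B_1T_i .
\]
The bounds above give
\[
\sum_i\E|r_i|^2\le4\big(J+mJ/p^2+m^2\tau/p^2+pJ\big)\le4\big(3pJ+m^2\tau/p^2\big).
\]
Both $\zeta_i$ and $r_i$ are functions of $T_i+W$. By \eqref{F2} and \eqref{F1}, $\E|\E[Z_i|T_i+W]|^2\le p\,\E|T_i|^2$. The Cauchy--Schwarz inequality now gives
\[
J=\tr(B_1\Lambda)+\sum_i\E\langle Z_i,r_i\rangle
\le\sqrt J\big(\|\Lambda\|+2p\sqrt{3\tau}\big)+2m^{5/6}\tau .
\]
Since $J\le x\sqrt J+y$ implies $J\le x^2+2y$, we get $J\le2\|\Lambda\|^2+24m^{2/3}\tau+4m^{5/6}\tau$. \hfill$\square$

\section{Proofs of Theorem~\ref{thm:lower} and Corollary~\ref{cor:factor}}
\label{app:lower}

The following notation is also used in the next two appendices. Let
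\[
U_i=X_i+Z,\qquad a_i=\I(Y_i;U_i|X),\qquad \Delta_i=\I(X;U_i|Y_{3-i}),
\]
and let $a$ and $\Delta$ be the averages over $i=1,2$. Since $V$ is a function of $(Y_1,U_2)$ and also of $(Y_2,U_1)$, we have $R\le S/2+\Delta$. Moreover $\h(U_2|X)=\h(Z)+a_2$, so
\begin{equation}\label{eq:cond}
\Delta_2+a_2=\h(U_2|Y_1)-\h(Z).
\end{equation}
Also $\h(V|X)\ge\h(V|X,Y_1)=\h(Z)+a_2$, and likewise with the relays exchanged. Hence
\begin{equation}\label{eq:mac}
R+a\le\tfrac12\E|X_1+X_2|^2 .
\end{equation}

Apply \eqref{F1} to \eqref{eq:cond} with $c(Y_1)=\beta X_1$, and average over the two relays. Adding $\beta$ times \eqref{eq:mac} cancels the correlation $\E\langle X_1,X_2\rangle$ and leaves
\begin{equation}\label{eq:beta}
\Delta+a+\beta(R+a)\le(1+\beta)^2Q/4 .
\end{equation}

Assume $R>0$ and write $S=(1+w)R$. If $w\ge1$, then $Q\ge R$ by \eqref{eq:mac}. So $S+\ep Q\ge(2+\ep)R\ge\underline E(\ep)R$, because $p(1)=1$.

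If $w<1$, use $\Delta\ge(1-w)R/2$ in Lemma~\ref{lem:rhc}, with $t=1$ and $0<b<1$. This gives
\[
a\ge R\,(1-b)(b-w)/b^2 .
\]
Since $a$ is finite, letting $b\to0$ shows that $w>0$. The choice $b=2w/(1+w)$ gives $a\ge R(1-w)^2/(4w)$. Substituting in \eqref{eq:beta} yields $Q\ge p(w)R$. Thus $E\ge\underline E$.

As a minimum of affine functions, $\underline E$ is concave. Taking $\beta=w$ shows that $p(w)\ge(1+w^2)/(w(1+w))$, which exceeds $2/(1+w)$ for $w<1$. Together with $p(1)=1$, this gives the comparison with $E_{\rm cut}$ and the value for $\ep\ge2$. Taking $\beta=0$ gives $1+w+\ep p(w)\ge1+(1-\ep)w+\ep/w$, and the last claim of the theorem follows.

For the corollary there is nothing to prove when $\ep\ge2$. On each interval in the table below we use an affine upper bound on $E$, from \eqref{eq:ach} or from DF. Since $\underline E$ is concave, it suffices to compare the bounds at the endpoints. The last column uses Theorem~\ref{thm:lower}.
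\begin{center}
\begin{tabular}{c|c|c|c|c}
interval & $(s,q)$ & upper bound & at the endpoints & $1.34\,\underline E$ at least\\\hline
$[0,0.02]$ & $(1/2,19/20)$ & $1.312+17.6\ep$ & $1.312,\ 1.664$ & $1.34,\ 1.715$\\
$[0.02,0.05]$ & $(1,7/8)$ & $1.517+8.08\ep$ & $1.679,\ 1.921$ & $1.715,\ 1.924$\\
$[0.05,0.085]$ & $(2,5/6)$ & $1.69+4.65\ep$ & $1.923,\ 2.086$ & $1.924,\ 2.087$\\
$[0.085,2]$ & DF & $2+\ep$ & $2.085,\ 4$ & $2.087,\ 5.36$
\end{tabular}
\end{center}
\hfill$\square$

\section{Proof of Theorem~\ref{thm:df}}
\label{app:df}

Let $\mu_i(X)=\E[X_i|X]$, $v_i=\Var(X_i|X)$ and $v=(v_1+v_2)/2$. Put $H=H(X|Y_1)$ and $e=\Var(X|Y_1)$, which are the same for both relays. Then $R\le H(X)\le S/2+H$. By \eqref{eq:mac},
\[
Q\ge\tfrac12\E|\mu_1(X)+\mu_2(X)|^2+2v=\tfrac12\E|X_1+X_2|^2+v\ge R+a+v .
\]
Therefore
\begin{equation}\label{eq:excess}
S+\ep Q\ge(2+\ep)R-2H+\ep(a+v).
\end{equation}
We prove three bounds on $H$. Each is derived for one ordering of the relays and then averaged over both.

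\emph{First bound.} We have $H\le\Delta_2+\varphi$. Apply \eqref{F1} to \eqref{eq:cond} with $c(Y_1)=f_2(Y_1)$ to get $\Delta_2+a_2\le v_2$. Hence
\begin{equation}\label{eq:H1}
H\le v-a+\varphi .
\end{equation}

\emph{Second bound.} Let $Y^+$ be an observation at SNR $1/8$. By \eqref{F1}, $\I(X;Y^+|Y_1)\le e/16$. The pair $(Y_1,Y^+)$ is equivalent to one observation at SNR $9/8$, so Lemma~\ref{lem:rhc} gives $\I(X;U_2|Y_1,Y^+)\le8a_2$. Since $H(X|Y_1,U_2)\le\varphi$,
\begin{equation}\label{eq:H2}
H\le e/16+8a+\varphi .
\end{equation}

\emph{Third bound.} Let $X'$ be a conditionally independent copy of $X$ given $Y_1$. Then $\E|X'-X|^2=2e$, and $\E\langle Z_1,X'-X\rangle=\E\langle Y_1-X,X'-X\rangle=e$. By \eqref{F2},
\[
\I(X';Y_1|X)\ge\tfrac12\E\big|\E[Z_1|X,X']\big|^2\ge\tfrac12\E\langle Z_1,X'-X\rangle-\tfrac18\E|X'-X|^2=e/4 .
\]
Thus $H(X'|X)\ge H+e/4$.

Now put $V'=f_1(Y_1)+f_2(X'+Z_2')+Z$. The pair $(X',V')$ has the law of $(X,V)$, so $H(X'|X)\le\I(X';V'|X)+\varphi$. We have $\h(V'|X,X')\ge\h(V'|X,X',Y_1)=\h(Z)+a_2$. Using \eqref{F1} with $c(X)=\mu_1(X)+\mu_2(X)$,
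\[
\I(X';V'|X)\le\tfrac12v_2+\tfrac12\E\big|f_1(Y_1)-\mu_1(X)+\mu_2(X')-\mu_2(X)\big|^2-a_2 .
\]
Let $\tilde\mu_i=\mu_i(X)-\E[\mu_i(X)|Y_1]$. Since $f_i(Y_1)$ is an estimate of $\mu_i(X)$ with error $v_i$, we have $\E|\tilde\mu_i|^2\le v_i$. The expectation in the last display equals
\[
v_1+2\E|\tilde\mu_2|^2+2\E\langle\tilde\mu_1,\tilde\mu_2\rangle\le v_1+2v_2+2v .
\]
Averaging over the two orderings gives
\begin{equation}\label{eq:H3}
H+e/4\le3v-a+\varphi .
\end{equation}

Add $14$ times \eqref{eq:H1}, $4$ times \eqref{eq:H2}, and \eqref{eq:H3}. The result is $19H\le17(a+v)+19\varphi$. For $\ep\ge34/19$, inequality \eqref{eq:excess} then gives $S+\ep Q\ge(2+\ep)R-2\varphi$. Since $\varphi=o(R)$, DF is optimal. \hfill$\square$

\section{Proof of Theorem~\ref{thm:asym}}
\label{app:asym}

For achievability, take $1-q=\sqrt\ep$ and $s=\sqrt{(4/3)\ep\ln(1/\ep)}$. The denominator of \eqref{eq:ach} is $s(1-\frac34s+o(s))$, and the numerator is $s+(1+o(1))\ep\ln(1/\ep)$. Their ratio is as claimed.

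For the converse, write $S=(1+w)R$. We know from Appendix~\ref{app:lower} that $w>0$. We show that, uniformly over codes,
\begin{equation}\label{eq:goal}
\frac QR\ge\Big(\frac32-o(1)\Big)\frac{\ln(1/w)}w\qquad\text{as }w\to0 .
\end{equation}
This suffices. Indeed, $(S+\ep Q)/R=1+w+\ep Q/R$, so we may assume $w\le\sqrt{3\ep\ln(1/\ep)}$. Then $\ln(1/w)\ge(\frac12-o(1))\ln(1/\ep)$, and the arithmetic-geometric mean inequality gives the theorem.

Put $K=\lceil w^{-2}\rceil$, $\ell=\ln(1/w)$ and $\nu=4w/3$. Let $O_t=tX+B_t$, where $B_t$ is an independent Brownian motion, so that $O_t/t$ is an observation at SNR $t$. Let $\hat X_t$ and $\Sigma_t$ be the mean and covariance of $X$ given $O_t$. As functions of $O_t$ they are smooth with bounded derivatives, and $\nabla\hat X_t=\Sigma_t$. Define
\[
e(t)=\E\tr\Sigma_t=S-\E|\hat X_t|^2,\qquad \Lambda_t=\ln(\Id+K\Sigma_t),\qquad \Xi_t=\E\tr\Lambda_t .
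\]

\emph{Step 1: consequences of a small $w$.} The I-MMSE identity \cite{GSV} gives $R\le\I(X;Y_1,Y_2)=\frac12\int_0^2e(t)\,dt$. Hence
\begin{equation}\label{eq:mean}
\int_1^2\E|\hat X_t|^2dt\le2wR,\qquad\text{and so}\qquad\int_1^2t\,e(t)\,dt\ge\Big(\frac32-4w\Big)R .
\end{equation}
Next, $R\le\I(X;U_i)+S/2$ and $\I(X;Y_i)\le S/2$, so $\I(X;Y_i|U_i)\le S-R=wR$. Also $a_i\le P_i/2$. Lemma~\ref{lem:ib}, averaged over the relays, gives
\begin{equation}\label{eq:Xi}
\Xi_1\le Q/2+2KwR\le Q/2+4R/w .
\end{equation}

\emph{Step 2: $\Lambda_t$ varies slowly with the observation.} We use the equation of stochastic localization \cite{Eldan},
\[
d\Sigma_t=\sum_k\partial_k\Sigma_t\,d\tilde B_{t,k}-\Sigma_t^2\,dt ,
\]
where $\tilde B$ is the innovation Brownian motion. It holds because $\E[XX^T|O_t]$ is a martingale and $d\hat X_t=\Sigma_t\,d\tilde B_t$. With $A=\Id+K\Sigma_t$, It\^o's formula gives
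\[
-\frac{d\Xi_t}{dt}=K\,\E\tr(A^{-1}\Sigma_t^2)+\frac12\sum_k\E\tr\big((A^{-1}\partial_kA)^2\big).
\]
Work in an eigenbasis of $A$, with eigenvalues $\alpha_i$. The last trace is $\sum_{i,j}(\partial_kA)_{ij}^2/(\alpha_i\alpha_j)$. The entries of $\partial_k\Lambda_t$ are $(\partial_kA)_{ij}$ divided by the logarithmic mean of $\alpha_i$ and $\alpha_j$, and this mean is at least $\sqrt{\alpha_i\alpha_j}$. Therefore $\Xi_t$ is nonincreasing, and
\begin{equation}\label{eq:grad}
\int_1^2\E\|\nabla\Lambda_t\|^2dt\le2\,\Xi_1,\qquad\text{where }\|\nabla\Lambda_t\|^2=\sum_k\|\partial_k\Lambda_t\|^2 .
\end{equation}

\emph{Step 3: a lower bound on the posterior mean.} Let $\xi=\Lambda_tB_t/t-\operatorname{div}\Lambda_t$, with the divergence taken row by row. Gaussian integration by parts, given $X$, shows that
\[
\E\langle\hat X_t,\xi\rangle=\E\tr(\Sigma_t\Lambda_t),\qquad
\E|\xi|^2\le\E\|\Lambda_t\|^2/t+\E\|\nabla\Lambda_t\|^2 .
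\]
Let $\lambda_j$ be the eigenvalues of $\Sigma_t$, and let $y_j=\ln(1+K\lambda_j)/\ell$. Expanding $\E|\hat X_t-t\nu\xi/\ell|^2\ge0$ gives, for $1\le t\le2$,
\begin{equation}\label{eq:test}
\E|\hat X_t|^2\ge t\nu\,\E\sum_j\big(2\lambda_jy_j-\nu y_j^2\big)-\frac{4\nu^2}{\ell^2}\E\|\nabla\Lambda_t\|^2 .
\end{equation}

Fix $0<\delta<1/2$. We claim that if $w$ is small enough, then for all $\lambda\ge0$ and $y=\ln(1+K\lambda)/\ell$,
\begin{equation}\label{eq:scalar}
2\lambda y-\nu y^2\ge2(1-\delta)\lambda-(1+\delta)\nu y .
\end{equation}
The difference of the two sides is $2\lambda(y-1+\delta)+\nu y(1+\delta-y)$. It is nonnegative when $|y-1|\le\delta$. The ratio $\lambda/y=(w^{-y}-1)/(Ky)$ increases with $y$, and it is of order $w^{1\pm\delta}$ at $y=1\mp\delta$. So $2\lambda\le\nu y$ when $y<1-\delta$, and $2\lambda\ge\nu y$ when $y>1+\delta$. In both cases the difference is again nonnegative.

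Insert \eqref{eq:scalar} into \eqref{eq:test} and integrate over $[1,2]$. By \eqref{eq:mean}, \eqref{eq:grad} and $\Xi_t\le\Xi_1$,
\[
2wR\ge2(1-\delta)\nu\Big(\frac32-4w\Big)R-\Big(\frac32(1+\delta)+\frac8\ell\Big)\frac{\nu^2\,\Xi_1}\ell .
\]
Since $\nu=4w/3$ and $\delta$ is arbitrary, $\Xi_1\ge(\frac34-o(1))R\ell/w$. Together with \eqref{eq:Xi}, this proves \eqref{eq:goal}. \hfill$\square$

\section{Proof of Proposition~\ref{prop:N}}
\label{app:prop}

We may assume $S,Q>0$. We give the destination a few extra observations, use them to split the relay functions into a common linear part and a remainder, and show that the remainder carries little information.

\emph{Step 1: the linear part.} Let $t=4m$, and let $Y^\circ$ be an observation at SNR $t$. Put
\[
F=\sum_if_i,\qquad\bar F(y)=\E F\big(y+\sqrt{1-1/t}\,Z'\big),\qquad A=\nabla\bar F(Y^\circ).
\]
Also put $G_i=\E[X_iZ_i^T|X]$ and $G=\sum_iG_i$. By \eqref{F3}, $\E\|G_i\|^2\le P_i$.

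For fixed $X=x$, expand $F(x+z)=\sum_jF_j(z)$ into Hermite components. Then $F_1(z)=Gz$ and $\bar F(x+z/\sqrt t)=\sum_jt^{-j/2}F_j(z)$. Hence $A=\sum_{j\ge1}t^{(1-j)/2}\nabla F_j(Z^\circ)$. The terms are orthogonal, and $\E\|\nabla F_j\|^2=j\,\E|F_j|^2$. The average over $X$ of $\sum_{j\ge1}\E|F_j|^2$ is at most $NQ$. Since $jt^{1-j}\le2/t$ for $j\ge2$,
\begin{equation}\label{eq:A}
\E\|A\|^2\le NQ,\qquad\E\|A-G\|^2\le\frac{NQ}{2m}.
\end{equation}

Let $\tilde f_i(y)=f_i(y)-Ay/N$ and $\bar Y=\frac1N\sum_iY_i$. Then $\sum_iX_i=A\bar Y+\sum_i\tilde f_i(Y_i)$. Moreover,
\[
\Var(\tilde f_i(Y_i)|X,Y^\circ)\le v_i:=2(P_i+Q/N),\qquad\sum_iv_i=4Q .
\]

\emph{Step 2: splitting the output.} Partition the relays into $L=\lfloor N/m\rfloor-1$ groups $\cG_1,\dots,\cG_L$ of size $m$, and a set $\cG_0$ with $m\le|\cG_0|<2m$. We bound $R$ for each partition and then average over a uniformly random one. By splitting the destination's noise, write $V=V_*+\sum_{j=0}^LU_j$, where
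\[
V_*=A\bar Y+\sqrt{1-\theta}\,Z_*,\qquad U_j=\sum_{i\in\cG_j}\tilde f_i(Y_i)+\sqrt{\theta_j}\,Z_{(j)} .
\]
Here $\theta_0=\theta/2$, and $\theta_j=1/\gamma$ for $j\ge1$, with $\gamma=2L/\theta$.

Let $\Gamma$ consist of $Y^\circ$, a second observation $Y^{\circ\circ}$ at SNR $4m$, and observations $Y_i'$ at SNR $1$ for $i\in\cG_0$. Then $\I(X;\Gamma)\le5mS$. We expand $\I(X;\Gamma,V_*,U_1,\dots,U_L,U_0)\ge R$ by the chain rule, in this order.

To bound the last term, predict $U_0$ by $\sum_{\cG_0}\tilde f_i(Y_i')$. By \eqref{F1}, that term is at most $(2/\theta)\sum_{\cG_0}v_i$. Its average over partitions is at most $16mQ/(\theta N)$.

\emph{Step 3: the term of $V_*$.} We have $\I(X;V_*|\Gamma)\le\I(X;V_*|Y^\circ)$. Let $\sqrt{Nu_k}$ be the singular values of $A$. Let $\sigma_k/N$ be the variances of $X$, given $Y^\circ$, along the corresponding right singular vectors. In the left singular basis the noise in $V_*$ has independent coordinates, so
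\[
\I(X;V_*|Y^\circ)\le\E\sum_{k=1}^n\frac12\ln\Big(1+\frac{\sigma_ku_k}{1-\theta+u_k}\Big)\le\frac1{1-\theta}\E\sum_{k=1}^n\Psi(\sigma_k,u_k).
\]
Here $\E\sum_k\sigma_k\le NS$, and $\E\sum_ku_k\le Q$ by \eqref{eq:A}. To obtain the first term of the proposition, it suffices to find an increasing affine majorant of $\Psi$ that equals $\Phi(z)$ at $z=(NS/n,Q/n)$.

Let $\delta$ attain $\Phi(z)$, and let $z^*=(\sigma^*,u^*)=z/\delta$. Put $(\lambda,\mu)=\nabla\Psi(z^*)$, both positive, and $\Theta(\sigma,u)=\Psi(\sigma,u)-\lambda\sigma-\mu u$. Optimality of $\delta$ gives $\Theta(z^*)\ge0$, with equality if $\delta<1$. Thus $\Theta(z^*)+\lambda\sigma+\mu u$ equals $\Phi(z)$ at $z$. It remains to show that $z^*$ maximizes $\Theta$.

The function $\Theta$ is concave in $\sigma$. With $q=u/(1+u)$, the function $\bar\Theta(u)=\max_{\sigma\ge0}\Theta(\sigma,u)$ satisfies
\[
\bar\Theta(0)=0,\qquad\bar\Theta'(u)=\frac{\max(q-2\lambda,0)}{2u^2}-\mu .
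\]
The fraction is zero at first, then increases, and then decreases, because its derivative has the sign of $4\lambda-q-q^2$ once $q>2\lambda$. So $\bar\Theta$ has at most two critical points, and it is negative at the first. Since $u^*$ is a critical point with $\bar\Theta(u^*)\ge0$, it is the second one, and it is the global maximum.

\emph{Step 4: the term of $U_j$, $j\ge1$.} Fix $m$ relays in $\cG_0$, and pair each $i\in\cG_j$ with one of them, denoted $i'$. Let $W$ be the mean of the $2m$ vectors $Y_i,Y_{i'}$. It is an observation of $X$ at SNR $2m$, and the differences $Y_i-W$ are independent of $(X,W)$. Thus, given $Y^\circ$, the vector $U_j$ is produced from $W$ by a relay of the kind considered in Lemma~\ref{lem:rhc}.

Put $\alpha=\I(W;U_j|X,Y^\circ)$. The variables that precede $U_j$ in the chain rule depend on the noises of these $2m$ relays only through $W$. The term of $U_j$ is therefore at most
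\[
\I(X,W;U_j|Y^\circ,Y^{\circ\circ})=\I(X;U_j|Y^\circ,Y^{\circ\circ})+\alpha\le2\alpha .
\]
The last step is Lemma~\ref{lem:rhc}, applied given $Y^\circ$ after scaling by $\sqrt{2m}$, so that $Y^{\circ\circ}$ has relative SNR $2$.

Let $Z_i^\pm=(Z_i\pm Z_{i'})/\sqrt2$. These are independent standard Gaussian vectors, and $Z_i=(Z_i^++Z_i^-)/\sqrt2$. The vector $W-X$ is a multiple of $\tilde Z=m^{-1/2}\sum_{\cG_j}Z_i^+$. Conditioning on the differences of the $Z_i^+$, which are independent of $\tilde Z$, can only increase $\alpha$.

The Gaussian logarithmic Sobolev inequality \cite{Gross} gives $\I(\tilde Z;U)\le\frac12\E|\nabla_{\tilde Z}\ln p(U|\tilde Z)|^2$ for any smooth channel $p$. In our case, shifting every $Z_i^+$ has the same effect as shifting every $Z_i^-$. The gradient is therefore the conditional mean of $m^{-1/2}\sum_{\cG_j}Z_i^-$, and
\[
2\alpha\le\frac1m\E\Big|\E\Big[\sum_{i\in\cG_j}Z_i^-\,\Big|\,U_j,X,Y^\circ,(Z_i^+)_{i\in\cG_j}\Big]\Big|^2 .
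\]

Apply Lemma~\ref{lem:clt} given $(X,Y^\circ,(Z_i^+))$, with $T_i$ the centered version of $\sqrt\gamma\,\tilde f_i(Y_i)$, viewed as a function of $Z_i^-$. From here on, expectations include the average over partitions. Then $\E\tau\le4\gamma mQ/N$.

Also $\Lambda=\sqrt\gamma\sum_{\cG_j}\Lambda_i$, where $\Lambda_i=\E[\tilde f_i(Y_i)(Z_i^-)^T|X,Y^\circ,Z_i^+]$. Given $(X,Y^\circ)$, the $\Lambda_i$ are independent, with means $(G_i-A/N)/\sqrt2$. By \eqref{F3}, $\E\|\Lambda_i\|^2\le v_i$. The variance formula for sampling without replacement and \eqref{eq:A} give
\[
\E\Big\|\sum_{\cG_j}\Big(G_i-\frac AN\Big)\Big\|^2
\le2\,\E\Big\|\sum_{\cG_j}\Big(G_i-\frac GN\Big)\Big\|^2+\frac{2m^2}{N^2}\E\|G-A\|^2\le\frac{3mQ}N .
\]
Hence $\E\|\Lambda\|^2\le6\gamma mQ/N$. Lemma~\ref{lem:clt} now bounds the average of $2\alpha$ by $124\gamma m^{5/6}Q/N$.

Finally, $L\le N/m$ and $\gamma\le2N/(m\theta)$. The $L$ groups together thus contribute at most $248Nm^{-7/6}Q/\theta$. \hfill$\square$

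\section{Proof of Theorem~\ref{thm:N}}
\label{app:N}

Suppose that $k\to\infty$ and $k=O(N)$. Choose $m=\lceil k^{12/13}\rceil$ and $\theta=k^{-1/26}$. Then $m\le N/2$ eventually, and
\[
\eta:=\frac{5m}k+\frac1\theta\Big(\frac{248k}{m^{7/6}}+\frac{16mk}{N^2}\Big)=O(k^{-1/26}).
\]

\emph{(a)} Put $x=N\sqrt{gh}$ and $k=N\sqrt{h/g}$, so that $g=x/k$ and $Nh=x\sqrt{h/g}$. By passing to subsequences, it suffices to treat three cases.

First let $h/g\to\infty$. The broadcast cut gives $C\le\frac12\ln(1+Ng)$. Take $\delta=\min(1,x)$ in \eqref{eq:baf}. Then $(\delta+g)/(Nh)\to0$, so $\RBAF\ge(1-o(1))\frac\delta2\ln(1+Ng/\delta)$. This matches the cut, since either $\delta=1$ or $Ng/\delta=\sqrt{g/h}\to0$.

Next let $h/g$ be bounded and $x\to\infty$. Taking $\delta=1$ shows that $\RBAF\to\infty$. The claim follows because $C-\RBAF$ is at most $1.8$ bits \cite{ND}.

Finally let $h/g$ and $x$ both be bounded. Since $S\le ng$ and $Q\le nNh$, Proposition~\ref{prop:N} gives
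\[
C\le\frac{\Phi(Ng,Nh)}{1-\theta}+\eta x,\qquad
\Phi(Ng,Nh)=\max_{0<\delta\le1}\frac\delta2\ln\Big(1+\frac{x^2}{\delta^2+\delta Nh}\Big).
\]
The choice $\delta=\min(1,x)$ shows that $\Phi(Ng,Nh)/x$ is bounded below, so $C\le(1+o(1))\Phi(Ng,Nh)$. It also follows that the maximizing $\delta$ is at least a constant times $x$. Then $g/\delta\to0$, and using this $\delta$ in \eqref{eq:baf} gives $\RBAF\ge(1-o(1))\Phi(Ng,Nh)$.

\emph{(b)} Now put $k=\sqrt{Nh/g}$ and $\cE=S/g+Q/h$. We have $\Phi(\sigma,u)\le c_0\sqrt{\sigma u}$ and $\sqrt{SQ}\le\sqrt{gh}\,\cE/2$. Proposition~\ref{prop:N} therefore gives
\[
R\le\Big(\frac{c_0}{2(1-\theta)}+\eta\Big)\sqrt{Ngh}\;\cE ,
\]
which is the lower bound on $\cE_b$.

For the upper bound, use amplify-and-forward with relay SNR $s=x_0/k$ and $X_i=\sqrt\kappa\,Y_i$, where $\kappa=x_0k/N^2$. The rate per symbol is
\[
\frac12\ln\Big(1+\frac{N^2\kappa s}{1+N\kappa}\Big)\to c_0x_0 .
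\]
The energy per symbol, in units of $N_0$, is $s/g+N\kappa(1+s)/h=(2+s)x_0/\sqrt{Ngh}$. Since $s\to0$, the two bounds agree. \hfill$\square$

\end{document}
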